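\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\eps}{\varepsilon}

\begin{document}
\raggedbottom
\title[Fast reaction limits with two diffusing components]{Classification of unbalanced fast reaction limits with two diffusing components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fast reaction limit of the system
$\partial_tu=d_1\Delta u-ku^{m_1}v^{m_2}$,
$\partial_tv=d_2\Delta v-ku^{m_3}v^{m_4}$
for all exponents $m_i\ge1$ and all $d_1,d_2>0$, in any dimension, with
segregated initial data and Neumann boundary conditions. There are four
possible outcomes. The components may be separated by a two-phase free
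boundary; one may disappear instantly and leave the other unaffected; one may
disappear while its reaction term persists; or both may disappear.
The outcome depends only on the exponents, except in one critical family,
where it is decided by the sign of $d_1m_2^2-d_2m_3^2$.
In the free boundary case, the ratio of the two fluxes is given by an entire
solution of a system of ordinary differential equations.
The proofs use barriers and relaxed limits, and require neither a cancellation
of the reaction terms nor a variational structure.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Two substances that diffuse and consume each other at a high rate $k$ are
modeled by
\begin{equation}\label{eq:general}
\begin{cases}
\partial_tu_k=d_1\Delta u_k-kf_1(u_k,v_k),\\
\partial_tv_k=d_2\Delta v_k-kf_2(u_k,v_k).
\end{cases}
\end{equation}
Suppose that they initially occupy disjoint regions. The basic problem of the
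fast reaction limit is to decide whether the interface between these regions
survives as $k\to\infty$, and to find the equations satisfied by the limit.

The problem is well understood for balanced systems, in which $f_1$ and $f_2$
are proportional. A linear combination of the two equations is then free of
$k$. For $d_2=0$, this leads to the one-phase Stefan problem, as in the work of
Hilhorst, van der Hout and Peletier \cite{HHP}. For $d_1,d_2>0$, it leads to a
two-phase Stefan problem without latent heat; see Evans \cite{Evans}, Dancer,
Hilhorst, Mimura and Peletier \cite{DHMP}, and Crooks and Hilhorst \cite{CH}.
Murakawa \cite{Murakawa} gave a unified theory of balanced systems and pointed
out how little is known about the others. A second tractable class consists of
gradient systems. Its main example is the Gross--Pitaevskii coupling
$f_1=uv^2$, $f_2=u^2v$, whose limit equation was identified by Dancer, Wang and
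Zhang \cite{DWZ}. The corresponding one-dimensional interface profile was
constructed by Berestycki, Lin, Wei and Zhao \cite{BLWZ} and shown to be unique
by Berestycki, Terracini, Wang and Wei \cite{BTWW}.

To find out what happens without such a structure, Iida, Monobe, Murakawa and
Ninomiya \cite{IMMN} proposed the reaction terms
\[
f_1=u^{m_1}v^{m_2},\qquad f_2=u^{m_3}v^{m_4},\qquad m_1,m_2,m_3,m_4\ge1 .
\]
For $d_2=0$ and with three exponents equal to one, they found vanishing, moving
and stationary interfaces. Hayashi \cite{Hayashi} obtained these three
behaviors from particle systems. Tsukamoto enlarged the vanishing and
stationary ranges \cite{T1,T2,T3}, discovered a regime in which the reaction
term persists although $v_k\to0$ \cite{T4}, and recently classified the limits
for all four exponents \cite{T5}.

In all of these works on the four-exponent system the second component is
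immobile, so that its equation can be integrated at each point. When both
components diffuse, this formula is lost, and in general there is no conserved
combination or energy to replace it. To our knowledge, the limit has not been
identified in this case outside the balanced and gradient classes.
We identify it here for all exponents and all positive diffusion coefficients.

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded connected domain with smooth
boundary and outward unit normal $\nu$. Let $d_1,d_2>0$ and
$m_1,m_2,m_3,m_4\ge1$, and suppose that
\begin{equation}\label{eq:data}
u_0,v_0\in C(\Ob),\qquad u_0,v_0\ge0,\qquad u_0v_0\equiv0,\qquad
u_0\not\equiv0,\quad v_0\not\equiv0 .
\end{equation}
For $k>0$ we denote by $(u_k,v_k)$ the nonnegative solution of
\begin{equation}\label{eq:Pk}
\begin{cases}
\partial_tu_k=d_1\Delta u_k-ku_k^{m_1}v_k^{m_2}&\text{in }\Omega\times(0,\infty),\\
\partial_tv_k=d_2\Delta v_k-ku_k^{m_3}v_k^{m_4}&\text{in }\Omega\times(0,\infty),\\
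\partial_\nu u_k=\partial_\nu v_k=0&\text{on }\partial\Omega\times(0,\infty),\\
u_k(\cdot,0)=u_0,\quad v_k(\cdot,0)=v_0&\text{in }\Omega .
\end{cases}
\end{equation}
Let $H_1=e^{d_1t\Delta}u_0$ and $H_2=e^{d_2t\Delta}v_0$ be the solutions of the
Neumann problems without reaction. The classification involves three numbers:
\begin{equation}\label{eq:PQJ}
P=m_3+1-m_1,\qquad Q=m_2+1-m_4,\qquad J=d_1m_2^2-d_2m_3^2 .
\end{equation}
Exchanging the two components replaces $(m_1,m_2,m_3,m_4)$ by
$(m_4,m_3,m_2,m_1)$, and $(P,Q,J)$ by $(Q,P,-J)$.

Write $s_\pm=\max\{\pm s,0\}$. One of the limits is the two-phase problem
\begin{equation}\label{eq:twophase}
\partial_tw=\Delta(d_1w_+-d_2w_-),\qquad w(\cdot,0)=w_0,
\end{equation}
with no flux through $\partial\Omega$. By a solution we mean a function
$w\in C(\Ob\times[0,\infty))$ such that
\begin{equation}\label{eq:weak}
\int_\Omega(w(t)-w_0)\phi\,dx=\int_0^t\!\int_\Omega(d_1w_+-d_2w_-)\Delta\phi\,dx\,ds
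\end{equation}
for all $t\ge0$ and all $\phi$ in
$\mathcal D:=\{\phi\in C^\infty(\Ob):\partial_\nu\phi=0\text{ on }\partial\Omega\}$.
There is exactly one solution for each $w_0\in C(\Ob)$; see
Lemma~\ref{lem:twophase}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:data}. As $k\to\infty$, the pair $(u_k,v_k)$ converges to a
limit $(u,v)$ uniformly on $\Ob\times[\tau,T]$ whenever $0<\tau<T<\infty$.
Up to an exchange of the two components, exactly one of the following cases
occurs.
\begin{enumerate}
\item[(i)] $P=Q>0$. Then $u=w_+$ and $v=w_-/\kappa$, where $w$ solves
\eqref{eq:twophase} with $w_0=u_0-\kappa v_0$. The constant $\kappa>0$ depends
only on the exponents and on $d_1/d_2$.
\item[(ii)] $Q>\max\{P,0\}$. Then $u=H_1$ and $v=0$.
\item[(iii)] $Q=0>P$, or $P=Q=0$ and $J>0$. Then $v=0$ and $0<u<H_1$ on
$\Ob\times(0,\infty)$.
\item[(iv)] $P<0$ and $Q<0$, or $P=Q=J=0$. Then $u=v=0$.
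\end{enumerate}
The convergence is uniform on $\Ob\times[0,T]$ for $u_k$ in cases
{\rm(i)--(iii)}, and for $v_k$ in case {\rm(i)}.
\end{theorem}

Where the interface in case (i) is smooth, \eqref{eq:twophase} expresses the
condition $d_1|\nabla u|=\kappa d_2|\nabla v|$. Thus $\kappa$ is the amount of
$u$ consumed per unit of $v$. To identify it, we call a positive solution of
\begin{equation}\label{eq:ode}
U''=U^{m_1}V^{m_2},\qquad V''=U^{m_3}V^{m_4}
\end{equation}
on $\R$ a \emph{profile} if $U'>0>V'$, $U(-\infty)=V(+\infty)=0$, and the slopes
\[
\ell_1:=U'(+\infty),\qquad \ell_2:=-V'(-\infty)
\]
are finite.

\begin{theorem}\label{thm:kappa}
Let $P=Q>0$. Then a profile exists, the ratio $\ell_1/\ell_2$ is the same for
all profiles, and the constant in Theorem~\ref{thm:main}{\rm(i)} is
\begin{equation}\label{eq:kappa}
\kappa=\frac{\ell_1}{\ell_2}\Bigl(\frac{d_1}{d_2}\Bigr)^{1-1/P}.
\end{equation}
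We have $\ell_1/\ell_2=1$ if $P=1$ or if $(m_1,m_2)=(m_4,m_3)$, and
$\ell_1/\ell_2=\sqrt{m_2/m_3}$ if $P=2$.
\end{theorem}

The balanced systems are those with $P=Q=1$, and the gradient systems are those
with $P=Q=2$. The two classical theories therefore correspond to two points on
a half-line of free boundary limits. Away from this half-line, at least one
component disappears at once.

In case (iii), the vanishing component continues to act on the other one.

\begin{theorem}\label{thm:persist}
In case {\rm(iii)}, the functions $W_k:=k^{1/m_2}v_k$ converge locally
uniformly on $\Ob\times(0,\infty)$ to a function $W$. The pair $(u,W)$ is a
positive classical solution of
\begin{equation}\label{eq:limitsystem}
\begin{cases}
\partial_tu=d_1\Delta u-u^{m_1}W^{m_2}&\text{in }\Omega\times(0,\infty),\\
\partial_tW=d_2\Delta W-u^{m_3}W^{m_4}&\text{in }\Omega\times(0,\infty),\\
\partial_\nu u=\partial_\nu W=0&\text{on }\partial\Omega\times(0,\infty).
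\end{cases}
\end{equation}
For every $x_0\in\Ob$, as $(x,t)\to(x_0,0)$,
\begin{equation}\label{eq:traces}
u(x,t)\to u_0(x_0),\qquad\text{and}\qquad W(x,t)\to\infty\quad\text{if }v_0(x_0)>0,
\end{equation}
while $W(x,t)\to0$ if $u_0(x_0)>0$. Every nonnegative classical solution
$(\tilde u,\tilde W)$ of \eqref{eq:limitsystem}--\eqref{eq:traces} satisfies
$\tilde u\le u$ and $\tilde W\ge W$. In particular, the limit depends on $v_0$
only through the set $\{v_0>0\}$.
\end{theorem}

This classification differs substantially from the one for $d_2=0$. By
\cite[Theorem~1.1]{T5}, the limit for $d_2=0$ is the heat equation if $Q>0$ and
$P<1$, a one-phase Stefan problem if $Q>0$ and $P=1$, an equation with memory
if $Q=0$ and $P<1$, and a heat equation on a fixed subdomain otherwise.
In particular, $u$ always survives. Now let $d_2>0$ be arbitrarily small and
consider the four families of \cite{IMMN} with $m>1$. Then $v$ disappears
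instantly for $(m,1,1,1)$ and $(1,m,1,1)$, and $u$ disappears instantly for
$(1,1,m,1)$ and $(1,1,1,m)$. None of the moving or stationary interfaces in
these unbalanced families remains. The simultaneous disappearance of both
components and the threshold $J=0$ have no analogue for $d_2=0$. For instance,
in the system
\[
\partial_tu_k=d_1\Delta u_k-ku_k^2v_k,\qquad
\partial_tv_k=d_2\Delta v_k-ku_kv_k^2,
\]
only the faster diffuser survives, whatever the data \eqref{eq:data}, and
neither component survives if $d_1=d_2$.

The role of $P$ and $Q$ can be guessed from a planar layer. If $(U,V)$ solves
\eqref{eq:ode}, then $(aU(\lambda x_1),bV(\lambda x_1))$ can be a steady state
of the equations in \eqref{eq:Pk} only if $d_1a^P=d_2b^Q$. In a thin layer the
amplitudes $a$ and $b$ are small, so the two slopes can be comparable only when
$P=Q$.

Turning this into a proof is delicate, because we have no information on the
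regularity of the interface and no uniform continuity estimate for $(u_k,v_k)$.
We use the relaxed limits of Barles and Perthame \cite{BP} and compose a layer
with a test function, in the spirit of the viscosity approach to front
propagation \cite{BS}. Three points require new arguments. First,
\eqref{eq:ode} has in general no evident first integral, and the slopes of the
profile are controlled through a differential inequality for $UU''/U'^2$.
Second, the layer is of no use where the gradient of the test function
vanishes. After a reduction due to Barles and Georgelin \cite{BG}, we treat such
points with a spherical layer. Third, the diffusion coefficient in
\eqref{eq:twophase} jumps at the interface. We approximate the solution by
solutions of Bellman equations, which near their zero set are subsolutions of
both heat equations at once.

When $Q=0$, we start from the rescaling and the monotonicity in $k$ used in
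\cite{T4} for $d_2=0$. The barriers of \cite{T4} depend on the explicit formula
for $v_k$, and we replace them by two barriers on moving balls. One proves
survival and the other proves extinction, and their ranges of validity meet at
$J=0$.

Section~\ref{sec:comparison} contains the comparison principle and a decay
estimate. The profile and the layers are constructed in
Section~\ref{sec:layers}, and the subsolutions of \eqref{eq:twophase} in
Section~\ref{sec:twophase}. Cases (i) and (ii) and Theorem~\ref{thm:kappa} are
proved in Section~\ref{sec:convergence}. The remaining cases and
Theorem~\ref{thm:persist} are proved in Section~\ref{sec:critical}.

\section{Comparison and a decay estimate}\label{sec:comparison}

Put $M=\max\{\|u_0\|_\infty,\|v_0\|_\infty\}$, $d_{\min}=\min\{d_1,d_2\}$ and
$d_{\max}=\max\{d_1,d_2\}$. Points are written $X=(x,t)$. Neighborhoods and
local extrema are understood relative to $\Ob\times[0,\infty)$. The letters
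$c,C$ denote positive constants independent of $k$.

The reaction terms are locally Lipschitz, nonpositive, and vanish on the axes.
By standard parabolic theory \cite{LSU}, \eqref{eq:Pk} has a unique global
nonnegative solution in $C(\Ob\times[0,\infty))\cap C^{2,1}(\Ob\times(0,\infty))$,
and
\begin{equation}\label{eq:basic}
0<u_k\le H_1\le M,\qquad 0<v_k\le H_2\le M\qquad\text{on }\Ob\times(0,\infty).
\end{equation}

We shall use the following remark at boundary maxima. If a $C^2$ function $h$
has a local maximum over $\Ob$ at $x\in\partial\Omega$ and
$\partial_\nu h(x)\le0$, then $\nabla h(x)=0$, and Taylor's formula in the
inward directions gives $D^2h(x)\le0$.

Let $0\le t_1<t_2$, let $G$ be relatively open in $\Ob\times(t_1,t_2]$, and put
$\partial_pG=\overline G\setminus G$. Consider a continuous function
$\underline u:\overline G\to[0,\infty)$ and a lower semicontinuous function
$\overline v:\overline G\to[0,\infty]$. We call $(\underline u,\overline v)$ a
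\emph{lower pair} in $G$ if $\underline u$ is $C^{2,1}$ in
$G\cap\{\underline u>0\}$, $\overline v$ is finite and $C^{2,1}$ in $G$,
\begin{equation}\label{eq:lowerpair}
\begin{aligned}
\partial_t\underline u&\le d_1\Delta\underline u-k\underline u^{m_1}\overline v^{m_2}
&&\text{in }G\cap\{\underline u>0\},\\
\partial_t\overline v&\ge d_2\Delta\overline v-k\underline u^{m_3}\overline v^{m_4}
&&\text{in }G,
\end{aligned}
\end{equation}
and $\partial_\nu\underline u\le0$, $\partial_\nu\overline v\ge0$ at those
points of the respective sets for which $x\in\partial\Omega$. An \emph{upper
pair} $(\overline u,\underline v)$ is defined by exchanging the components.
The next lemma is the usual comparison principle for competitive systems, in
the form that we need.

\begin{lemma}\label{lem:comparison}
If a lower pair satisfies $\underline u\le u_k$ and $v_k\le\overline v$ on
$\partial_pG$, then these inequalities hold on $\overline G$. The analogous
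statement holds for upper pairs.
\end{lemma}

\begin{proof}
Let $L_0$ be a Lipschitz constant of both reaction terms, including the factor
$k$, on $[0,M+\max\underline u]^2$, and let $L>L_0$. Suppose that the upper
semicontinuous function $e^{-Lt}\max\{\underline u-u_k,v_k-\overline v\}$ has a
positive maximum on $\overline G$. It is attained at some $X\in G$. Let
$\vartheta>0$ be the larger of the two differences at $X$.
If $\vartheta=\underline u-u_k$, then $\underline u(X)>0$, and at $X$ we have
\[
L\vartheta\le(\partial_t-d_1\Delta)(\underline u-u_k)
\le ku_k^{m_1}(v_k^{m_2}-\overline v^{m_2})\le L_0\vartheta .
\]
If $\vartheta=v_k-\overline v$, then
\[
L\vartheta\le(\partial_t-d_2\Delta)(v_k-\overline v)
\le kv_k^{m_4}(\underline u^{m_3}-u_k^{m_3})\le L_0\vartheta .
\]
Both are impossible.
\end{proof}

For $X\in\Ob\times[0,\infty)$, define the relaxed limits
\[
u_*(X)=\liminf_{k\to\infty,\ Y\to X}u_k(Y),\qquad
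u^*(X)=\limsup_{k\to\infty,\ Y\to X}u_k(Y),
\]
and likewise $v_*$ and $v^*$. The lower limits are lower semicontinuous and the
upper limits are upper semicontinuous. If $u_*=u^*$ on a compact set, then
$u_k$ converges uniformly there.

Whenever $Q>0$, we fix a number $\mu$ with
\begin{equation}\label{eq:mu}
m_4-1<\mu<m_2 .
\end{equation}
The following estimate is of Keller--Osserman type.

\begin{lemma}\label{lem:decay}
Let $Q>0$ and $u_*(X_0)>0$, where $X_0\in\Ob\times[0,\infty)$. Then
$v_k\le Ck^{-1/\mu}$ in a fixed neighborhood of $X_0$ for all large $k$.
In particular, $kv_k^{m_2}\to0$ uniformly there, and $v^*(X_0)=0$.
\end{lemma}

\begin{proof}
In some neighborhood $\mathcal N$ of $X_0$ we have $u_k\ge c$ for large $k$.
Hence $v_0=0$ on $\mathcal N\cap\{t=0\}$. Since $v_k\le M$ and $m_4<1+\mu$,
\[
\partial_tv_k\le d_2\Delta v_k-c_1kv_k^{1+\mu}\qquad\text{in }\mathcal N\cap\{t>0\}
\]
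with $c_1>0$. Choose a smooth $\chi\ge0$ with compact support in $\mathcal N$,
equal to $1$ near $X_0$, and with $\partial_\nu\chi=0$ on $\partial\Omega$.
On $\{\chi>0\}$, the function $\overline v=Ck^{-1/\mu}\chi^{-2/\mu}$ satisfies
\[
(d_2\Delta-\partial_t)\overline v\le C_1\chi^{-2}\overline v\le c_1k\overline v^{1+\mu},
\]
where $C_1$ depends only on $\chi,\mu,d_2$, and $C$ is chosen with
$c_1C^\mu\ge C_1$. Since $\overline v\to\infty$ as $\chi\to0$, a positive
supremum of $v_k-\overline v$ would be attained at a point with $\chi>0$ and
$t>0$. The two differential inequalities exclude this.
\end{proof}

\section{One-dimensional transition layers}\label{sec:layers}

We first construct the profile. The condition $P=Q$ says that the two
right-hand sides of \eqref{eq:ode} have the same degree
$m:=m_1+m_2=m_3+m_4$.

\begin{lemma}\label{lem:profile}
If $P=Q>0$, then a profile exists.
\end{lemma}

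\begin{proof}
For $n\ge1$, there is a nonnegative solution of \eqref{eq:ode} on $[-1,1]$ with
\[
U(-1)=V(1)=0,\qquad U(1)=V(-1)=n .
\]
Indeed, Schauder's theorem applies on $C([-1,1];[0,n])^2$ to the map sending
$(\hat U,\hat V)$ to the solution of the linear equations
$U''=\hat U^{m_1-1}\hat V^{m_2}U$, $V''=\hat U^{m_3}\hat V^{m_4-1}V$ with these
boundary values. Both components are convex. Uniqueness for the initial value
problem gives $U'(-1)>0>V'(1)$, and so $U'>0>V'$.

Let $s_n$ be the point where $U=V$, and let $c_n$ be the common value. Replace
$(U,V)$ by $c_n^{-1}(U,V)(s_n+c_n^{-(m-1)/2}s)$. We obtain a solution of
\eqref{eq:ode} on an interval $[-L_1,L_2]$ such that
\[
U(0)=V(0)=1,\qquad U(-L_1)=V(L_2)=0,\qquad U(L_2)=V(-L_1)=h,
\]
where
\begin{equation}\label{eq:n}
h\Bigl(\frac{L_1+L_2}2\Bigr)^{2/(m-1)}=n .
\end{equation}
In the rest of this proof, constants depend only on the exponents.

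Multiply the equations by $U'$ and $V'$, and integrate over $(-L_1,s)$ and
$(s,L_2)$, respectively. By monotonicity,
\begin{equation}\label{eq:slopes-below}
U'^2\ge\frac2{m_1+1}U^{m_1+1}V^{m_2},\qquad
V'^2\ge\frac2{m_4+1}U^{m_3}V^{m_4+1}.
\end{equation}
In particular, $U'(0)\ge c$ and $|V'(0)|\ge c$.

On $[0,L_2)$ we use $\tau=\log U\ge0$ as the independent variable and set
\[
E=\frac{d\log U'}{d\tau}=\frac{U^{m_1+1}V^{m_2}}{U'^2},\qquad Y=U^PE .
\]
Since $V\le1$ there, the second inequality in \eqref{eq:slopes-below} gives
\[
\Bigl(\frac{UV'}{U'V}\Bigr)^2\ge\frac2{m_4+1}YV^{-Q}\ge\frac2{m_4+1}Y .
\]
Consequently,
\[
\frac{d\log Y}{d\tau}=P+m_1+1-2E+m_2\frac{UV'}{U'V}\le P+m_1+1-c\sqrt Y .
\]
At $\tau=0$ we have $Y\le(m_1+1)/2$ by \eqref{eq:slopes-below}. Hence $Y\le C$,
that is, $E\le Ce^{-P\tau}$. Since $P>0$, integration in $\tau$ bounds
$U'/U'(0)$ on $[0,L_2)$. Convexity and the symmetric argument for $V$ yield
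\begin{equation}\label{eq:slopes-above}
U'\le CU'(0),\qquad |V'|\le C|V'(0)|\qquad\text{on }[-L_1,L_2].
\end{equation}

We claim that $A:=\max\{U'(0),|V'(0)|\}$ stays bounded as $n\to\infty$.
By symmetry, suppose that $A=U'(0)$ and that $A$ is large. On
$[-2/A,0]\cap[-L_1,0]$ we have $U\le1$ and, by \eqref{eq:slopes-above},
$V\le C$. Thus $U''\le C$ and $U'>A/2$ there. Since $U(0)=1$ and $U\ge0$, this
forces $L_1\le2/A$, and hence $h=V(-L_1)\le C$. By convexity,
$1+AL_2\le h$. So $h$, $L_1$ and $L_2$ are bounded, which contradicts
\eqref{eq:n} for large $n$.

It follows that $U'$ and $|V'|$ are bounded uniformly in $n$, and that
$1+cL_i\le h\le1+CL_i$ for $i=1,2$. By \eqref{eq:n}, both $L_1$ and $L_2$ tend
to infinity. A subsequence therefore converges in $C^2_{\rm loc}(\R)$ to a
nonnegative solution of \eqref{eq:ode} with $U(0)=V(0)=1$ and
$0\le U',-V'\le C$. Uniqueness for the initial value problem shows that
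$U,V>0$. Both functions are then strictly convex, so $U'>0>V'$.
If $U(-\infty)>0$, then $U''$ has a positive lower bound on $(-\infty,0]$,
contradicting the bound on $U'$. Thus $U(-\infty)=0$, and similarly
$V(+\infty)=0$.
\end{proof}

When $P=Q>0$, we fix an arbitrary profile and define $\kappa$ by
\eqref{eq:kappa}. To treat cases (i) and (ii) together, we introduce a weight
$\sigma$ and assume that
\begin{equation}\label{eq:sigma}
P=Q>0\ \text{ and }\ \sigma>\kappa,\qquad\text{or}\qquad
Q>\max\{P,0\}\ \text{ and }\ \sigma>0 .
\end{equation}
The next lemma provides layers that tolerate a variation of the gradient by a
factor $\theta>1$.

\begin{lemma}\label{lem:layer}
Assume \eqref{eq:sigma}. There is $\theta>1$ with the following property.
Given $g,R>0$, there exist, for all large $k$, convex functions
$\Phi_k,\Psi_k:\R\to[0,\infty)$ and numbers $0\le\rho_k\to0$ such that:
\begin{enumerate}
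\item[(a)] $\Phi_k$ is nondecreasing and is $C^2$ where it is positive,
$\Psi_k$ is nonincreasing and $C^2$, and $\Phi_k=\Psi_k''=0$ on
$(-\infty,-\rho_k]$;
\item[(b)] $\Phi_k(s)\to s_+/d_1$ and $\Psi_k(s)\to\beta s_-$ uniformly on
$[-R,R]$, for some $\beta\ge1/(\sigma d_2)$;
\item[(c)] on $[-R,R]$,
\[
d_1g^2\Phi_k''\ge\theta k\Phi_k^{m_1}\Psi_k^{m_2}\ \text{ where }\Phi_k>0,
\qquad
d_2\theta^2g^2\Psi_k''\le k\Phi_k^{m_3}\Psi_k^{m_4};
\]
\item[(d)] $k\Psi_k(s)^{m_2}\to0$ for every $s\in(0,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (d) follows from the others. Indeed, convexity and (b) give
$\Phi_k'(s)-\Phi_k'(s/2)\to0$, and by (c) this difference is at least
$cs\,\Phi_k(s/2)^{m_1}k\Psi_k(s)^{m_2}$.

\emph{The case $P=Q$.}
Choose $\theta>1$ with $\theta^{1+4/P}\le\sigma/\kappa$, and $s_1$ with
$-V'(s_1)\ge\ell_2/\theta$. For small $\eps>0$, let $\chi:\R\to[0,1]$ be
continuous, with $\chi=0$ on $(-\infty,s_1-\eps]$ and $\chi=1$ on
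$[s_1,\infty)$. Define
\[
\tilde U=(U-\eps)_+,\qquad
\tilde V''=\chi V''\ \text{ on }\R,\qquad \tilde V=V\ \text{ on }[s_1,\infty).
\]
Then $\tilde U$ and $\tilde V''$ vanish near $-\infty$. Moreover,
$0<\tilde V\le V$, $\tilde V'<0$, and $-\tilde V'(-\infty)\ge\ell_2/\theta$.
As $\eps\to0$, the ratios $U/\tilde U$ and $V/\tilde V$ tend to $1$ uniformly on
$[s_1-\eps,\infty)$. We can therefore fix $\eps$ so that
\[
\tilde U''\ge\tilde U^{m_1}\tilde V^{m_2}\ \text{ where }\tilde U>0,\qquad
\tilde V''\le\theta\tilde U^{m_3}\tilde V^{m_4}\ \text{ on }\R .
\]
Put $\Phi_k(s)=a\tilde U(\lambda s)$ and $\Psi_k(s)=b\tilde V(\lambda s)$, where
\[
a=\frac1{d_1\ell_1\lambda},\qquad
\Bigl(\frac ab\Bigr)^P=\frac{\theta^4d_2}{d_1},\qquad
d_1g^2\lambda^2=\theta ka^{m_1-1}b^{m_2}.
\]
These relations give $\lambda^{m+1}=ck$, so $\lambda\to\infty$ and (a) holds.
They also imply $d_2\theta^3g^2\lambda^2=ka^{m_3}b^{m_4-1}$, and (c) follows.
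Finally, (b) holds with
\[
\beta=b\lambda|\tilde V'(-\infty)|\ge\frac ba\,\frac{\ell_2}{\theta d_1\ell_1}
=\frac{\theta^{-1-4/P}}{\kappa d_2}\ge\frac1{\sigma d_2}.
\]

\emph{The case $P<Q$.}
Take $\theta=2$, $\beta=1/(\sigma d_2)$ and $\gamma=(m_3+2)/\mu$. By
\eqref{eq:mu},
\[
\gamma(m_4-1)<m_3+2,\qquad \omega:=\gamma m_2-m_3-2>0 .
\]
Let $V_0\in C^2(\R)$ be positive, convex and decreasing, with $V_0'=-\beta$ on
$(-\infty,1]$ and $V_0(s)=cs^{-\gamma}$ for $s\ge2$. The first of the above
inequalities implies $V_0''\le Cs_+^{m_3}V_0^{m_4}$ on $\R$. Set
\[
\Psi_k(s)=\eps V_0(s/\eps),\qquad \eps^{m_3+m_4+1}=K/k .
\]
Then $\Psi_k''\le(C/K)ks_+^{m_3}\Psi_k^{m_4}$. We fix $K$ so large that
\begin{equation}\label{eq:Psi}
d_2\theta^2g^2\Psi_k''\le k(s_+/d_1)^{m_3}\Psi_k^{m_4}.
\end{equation}
Since $k\eps^{m_1+m_2+1}=K\eps^{Q-P}$ and $m_1-\gamma m_2=-1-P-\omega$,
\begin{equation}\label{eq:smallloss}
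\begin{aligned}
\int_0^Rks^{m_1}\Psi_k^{m_2}\,ds
&\le C\eps^{Q-P}\int_0^{R/\eps}(1+s)^{-1-P-\omega}\,ds\\
&\le C\bigl(\eps^{Q-P}|\log\eps|+\eps^{Q+\omega}\bigr)\longrightarrow0 .
\end{aligned}
\end{equation}
Let $\Phi_k=0$ on $(-\infty,0]$, and for $s>0$ let
\[
\Phi_k(s)=\frac s{d_1}+\frac{\theta k}{d_1g^2}\int_0^s(s-r)
\Bigl(\frac{2r}{d_1}\Bigr)^{m_1}\Psi_k(r)^{m_2}\,dr .
\]
Then (a) holds with $\rho_k=0$. By \eqref{eq:smallloss}, (b) holds and
$s/d_1\le\Phi_k(s)\le2s/d_1$ on $[0,R]$ for large $k$. These bounds and
\eqref{eq:Psi} give (c).
\end{proof}

\section{Strict subsolutions of the two-phase problem}\label{sec:twophase}

We describe a solution $w$ of \eqref{eq:twophase} by its \emph{potential}
$Z=d_1w_+-d_2w_-$, so that $w=Z_+/d_1-Z_-/d_2$. Our aim is to approximate $Z$ by
smooth functions that can be inserted into the layers of
Lemma~\ref{lem:layer}.

Put $\Omega_T=\Omega\times(0,T)$, and recall that $\mathcal D$ is dense in
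$C(\Ob)$. Let $\mathcal F$ be the class of functions $F(X,r)$ on
$\Omega_T\times\R$ that are measurable in $X$, vanish at $r=0$, and have all
difference quotients in $r$ in $[d_{\min},d_{\max}]$. We use the theorem of
Krylov and Safonov \cite{KS}: a bounded $W^{2,1}_{N+1}$ solution of
$\partial_tz=a^{ij}\partial_{ij}z+b^i\partial_iz$, with bounded measurable and
uniformly elliptic coefficients, satisfies an interior H\"older estimate that
depends on the coefficients only through their bounds and ellipticity.

\begin{lemma}\label{lem:bellman}
For $F\in\mathcal F$ and $\phi\in\mathcal D$, the problem
\begin{equation}\label{eq:bellman}
\partial_tz=F(X,\Delta z)\ \text{ in }\Omega_T,\qquad
\partial_\nu z=0,\qquad z(\cdot,0)=\phi
\end{equation}
has a unique solution $z\in W^{2,1}_2(\Omega_T)$, whose norm is bounded
independently of $F$. If $F_n\in\mathcal F$ and $F_n(X,\cdot)\to F(X,\cdot)$
pointwise for almost every $X$, then the solutions converge in
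$W^{2,1}_2(\Omega_T)$. If $F$ ranges over $\mathcal F$ and $\phi$ ranges over a
subset of $\mathcal D$ that is relatively compact in $C(\Ob)$, then the
solutions form a relatively compact subset of $C(\overline{\Omega_T})$.
\end{lemma}

\begin{proof}
We use a contraction argument of Cordes--Campanato type. For
$h\in L^2(\Omega_T)$, let $z_h$ solve $\partial_tz-d_{\max}\Delta z=h$ with the
initial and boundary conditions in \eqref{eq:bellman}. Testing the difference
of two such equations with $-\Delta(z_h-z_{h'})$ gives
$d_{\max}\|\Delta(z_h-z_{h'})\|_{L^2}\le\|h-h'\|_{L^2}$. Hence
\[
h\longmapsto F(\cdot,\Delta z_h)-d_{\max}\Delta z_h
\]
is a contraction of $L^2(\Omega_T)$ with constant $1-d_{\min}/d_{\max}$.
This proves existence, uniqueness and the uniform bound. The fixed points for
$F_n$ and $F$ differ by at most
$(d_{\max}/d_{\min})\|F_n(\cdot,\Delta z)-F(\cdot,\Delta z)\|_{L^2}$, which
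tends to zero by dominated convergence.

Each solution satisfies $\partial_tz=a(X)\Delta z$ with a measurable
$a\in[d_{\min},d_{\max}]$. By the stability just proved, it suffices to find a
common bound and modulus of continuity when $a$ is smooth, in which case $z$ is
classical. For every $\tilde\phi\in\mathcal D$, the maximum principle gives
\[
\|z(t)-\tilde\phi\|_\infty\le\|\phi-\tilde\phi\|_\infty+d_{\max}t\|\Delta\tilde\phi\|_\infty .
\]
This yields a uniform bound and equicontinuity at $t=0$. On
$\Ob\times[\tau,T]$ with $\tau>0$ we apply the Krylov--Safonov estimate.
It is available up to $\partial\Omega$ after even reflection in normal
coordinates, because $\partial_\nu z=0$ and the Laplacian contains no mixed
normal--tangential derivatives in these coordinates.
\end{proof}

The first assertion of the next lemma is well known. Its proof is included
because the same construction gives the second assertion.

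\begin{lemma}\label{lem:twophase}
For each $Z_0\in C(\Ob)$, problem \eqref{eq:twophase} has a unique solution with
initial potential $Z_0$, and the map $Z_0\mapsto Z$ is continuous from $C(\Ob)$
to $C(\overline{\Omega_T})$ for every $T>0$. Moreover, $Z$ is a uniform limit on
$\overline{\Omega_T}$ of smooth functions $z$, each of which satisfies, for some
$\delta>0$,
\begin{equation}\label{eq:strict}
\begin{aligned}
&\partial_tz<d_1\Delta z\ \text{ where }z\ge-\delta,&\qquad
&\partial_tz<d_2\Delta z\ \text{ where }z\le\delta,\\
&\partial_\nu z<0\ \text{ on }\partial\Omega\times[0,T],&
&z(\cdot,0)<Z_0\ \text{ on }\Ob .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Uniqueness.}
Let $w_1,w_2$ be solutions with the same data and with potentials $Z_1,Z_2$, and
put $y(t)=\int_0^t(Z_1-Z_2)\,ds$. By \eqref{eq:weak}, $y(t)$ belongs to the
domain of the Neumann Laplacian in $L^2(\Omega)$, and $\Delta y=w_1-w_2$. Thus
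\[
\frac12\frac d{dt}\|\nabla y\|_{L^2}^2=-\int_\Omega(w_1-w_2)(Z_1-Z_2)\,dx\le0 .
\]
Hence $\nabla y=0$ and $w_1=w_2$.

\emph{Existence and continuity.}
For $\delta>0$, choose continuous functions $a_1,a_2:\R\to[d_{\min},d_{\max}]$
such that
\[
a_1(s)=\begin{cases}d_1,&s\ge-4\delta,\\ d_2,&s\le-5\delta,\end{cases}
\qquad
a_2(s)=\begin{cases}d_1,&s\ge5\delta,\\ d_2,&s\le4\delta.\end{cases}
\]
Fix $\phi\in\mathcal D$. To $\zeta\in C(\overline{\Omega_T})$ assign the solution
of \eqref{eq:bellman} with $F=\min\{a_1(\zeta)r,a_2(\zeta)r\}$. By
Lemma~\ref{lem:bellman}, this is a continuous map of $C(\overline{\Omega_T})$
into a compact subset. Schauder's theorem gives a solution $Z^\delta$ of
\begin{equation}\label{eq:Zdelta}
\partial_tZ^\delta=\min\{a_1(Z^\delta)\Delta Z^\delta,\ a_2(Z^\delta)\Delta Z^\delta\},
\qquad\partial_\nu Z^\delta=0,\qquad Z^\delta(\cdot,0)=\phi .
\end{equation}
Along a sequence $\delta\to0$, $Z^\delta$ converges uniformly and weakly in
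$W^{2,1}_2(\Omega_T)$ to a function $Z$. We have $\partial_tZ=d_1\Delta Z$ in
$\{Z>0\}$ and $\partial_tZ=d_2\Delta Z$ in $\{Z<0\}$. Since $Z\in W^{2,1}_2$,
both $\partial_tZ$ and $\Delta Z$ vanish almost everywhere on $\{Z=0\}$.
Therefore $\partial_t(Z_+/d_1-Z_-/d_2)=\Delta Z$, and $Z$ is the potential of
the solution with initial potential $\phi$.

This $Z$ solves \eqref{eq:bellman} for some $F\in\mathcal F$. If
$\phi_n\in\mathcal D$ and $\phi_n\to Z_0$ uniformly, the corresponding
potentials are thus relatively compact in $C(\overline{\Omega_T})$. Since
\eqref{eq:weak} is preserved under uniform limits, uniqueness shows that they
converge to the potential of a solution with initial potential $Z_0$. As this
holds for every such sequence, the dependence on $Z_0$ is continuous.

\emph{Approximation.}
We carry out the above construction on $[0,T+1]$. It suffices to approximate
$Z^\delta$ for fixed $\delta$ and fixed $\phi\in\mathcal D$ with $\phi<Z_0$.
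The functions $h_i=\partial_tZ^\delta-d_i\Delta Z^\delta$ belong to $L^2$, and by
\eqref{eq:Zdelta},
\[
h_1\le0\ \text{ a.e. in }\{Z^\delta\ge-4\delta\},\qquad
h_2\le0\ \text{ a.e. in }\{Z^\delta\le4\delta\}.
\]
For $0<\eta<1$, let $\varrho_\eta\ge0$ be a standard mollifier supported in
$(0,\eta)$, and set
\[
(S_\eta h)(t)=\int_0^\eta\varrho_\eta(s)e^{\eta\Delta}h(t+s)\,ds,
\qquad z^\eta=S_\eta Z^\delta .
\]
Then $z^\eta$ is smooth on $\overline{\Omega_T}$, $\partial_\nu z^\eta=0$,
$z^\eta\to Z^\delta$ uniformly, and
$\partial_tz^\eta-d_i\Delta z^\eta=S_\eta h_i$. If $\eta$ is small and
$z^\eta(X)\ge-2\delta$, then uniform continuity of $Z^\delta$ shows that
$h_1\le0$ in a ball about $X$ whose radius is independent of $X$ and $\eta$.
The Neumann heat kernel is nonnegative and at most
$C\eta^{-N/2}e^{-c|x-y|^2/\eta}$; see \cite[Chapter~3]{Davies}. Hence, as
$\eta\to0$, $S_\eta h_1\le o(1)$ uniformly on $\{z^\eta\ge-2\delta\}$.
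In the same way, $S_\eta h_2\le o(1)$ uniformly on $\{z^\eta\le2\delta\}$.

Take $\chi\in C^\infty(\Ob)$ with $\partial_\nu\chi=1$, and put
\[
z=z^\eta-\eps\bigl(\chi+(1+d_{\max}\|\Delta\chi\|_\infty)t\bigr).
\]
Then $\partial_tz-d_i\Delta z\le S_\eta h_i-\eps$ and $\partial_\nu z=-\eps$.
Choosing first $\eps$ and then $\eta$ small, we obtain \eqref{eq:strict} with
$z$ as close to $Z^\delta$ as we wish.
\end{proof}

\section{Layer barriers and convergence for $\max\{P,Q\}>0$}
\label{sec:convergence}

In the three lemmas of this section we assume \eqref{eq:sigma}, take $\theta$
from Lemma~\ref{lem:layer}, and set
\[
Z_*=d_1u_*-\sigma d_2v^*,\qquad Z_0=d_1u_0-\sigma d_2v_0 .
\]
The function $Z_*$ is bounded and lower semicontinuous. Since $u_*v^*=0$ by
Lemma~\ref{lem:decay},
\begin{equation}\label{eq:parts}
(Z_*)_+=d_1u_*,\qquad (Z_*)_-=\sigma d_2v^* .
\end{equation}
We shall show that $Z_*$ lies above the potential with initial value $Z_0$.
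The first step is a local comparison with functions whose gradient has nearly
constant length on their zero set.

\begin{lemma}\label{lem:local}
Let $B$ be an open ball, $0\le t_1<t_2$, and $G=(\Ob\cap B)\times(t_1,t_2]$.
Suppose that $z\in C^{2,1}(\overline G)$ and $g>0$ satisfy the following
conditions on $\overline G$:
\begin{enumerate}
\item[(1)] $\partial_tz<d_i\Delta z$ for $i=1,2$, and $\partial_\nu z\le0$ where
$x\in\partial\Omega$;
\item[(2)] $|\nabla z|>g$ where $z=0$, and $|\nabla z|<\theta g$ where $z\ge0$;
\item[(3)] $z<Z_*$ on $\partial_pG$, except that at points $(x,0)$ with $x\in B$
we require $z(x,0)<Z_0(x)$ instead.
\end{enumerate}
Then $d_1u_*(x,t)\ge z(x,t)$ for $x\in\Ob\cap B$, provided that $t_1<t<t_2$ or
$t=t_1=0$.
\end{lemma}

\begin{proof}
Fix $R>\max|z|$. By compactness, there are $c_0>0$ and $\rho\in(0,R)$ such that
$\partial_tz-d_i\Delta z\le-c_0$ for $i=1,2$, and
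\[
|\nabla z|\ge g\ \text{ where }|z|\le\rho,\qquad
|\nabla z|\le\theta g\ \text{ where }z\ge-\rho .
\]
With the functions of Lemma~\ref{lem:layer}, define
\[
\underline u=\Phi_k(z),\qquad\overline v=\Psi_k(z)+\eta_k,\qquad
\eta_k=C_0k^{-1/\mu}.
\]

We first choose $C_0$ so that $\underline u\le u_k$ and $v_k\le\overline v$ on
$\partial_pG$ for large $k$. Since $\partial_pG$ is compact, it is enough to
argue near each $X\in\partial_pG$. Suppose that $z(X)<Z_*(X)$. If $z(X)<0$, then
$\underline u=0$ near $X$ by (a). Also $\sigma d_2v^*(X)<-z(X)$ by
\eqref{eq:parts}, so $v_k\le\Psi_k(z)$ near $X$ by (b). If $z(X)\ge0$, then
$d_1u_*(X)>z(X)$, so $\underline u\le u_k$ near $X$ by (b), and $v_k\le\eta_k$
near $X$ by Lemma~\ref{lem:decay} if $C_0$ is large. Near a point $(x,0)$ with
$x\in B$, the set $\partial_pG$ lies in $\{t=0\}$, and the same argument applies
with $u_0,v_0$ in place of $u_*,v^*$.

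Next we check that $(\underline u,\overline v)$ is a lower pair for large $k$.
The conditions on $\partial\Omega$ follow from $\partial_\nu z\le0$. We may
assume $\rho_k<\rho$. Since $\Psi_k'\le0$, and $\Psi_k''(z)=0$ where
$z\le-\rho$, (c) gives
\[
\partial_t\overline v-d_2\Delta\overline v
=\Psi_k'(\partial_tz-d_2\Delta z)-d_2\Psi_k''|\nabla z|^2
\ge-d_2\theta^2g^2\Psi_k''\ge-k\underline u^{m_3}\overline v^{m_4}.
\]
Where $\underline u>0$, we have $z>-\rho$ and
\begin{equation}\label{eq:local-u}
d_1\Delta\underline u-\partial_t\underline u\ge c_0\Phi_k'+d_1\Phi_k''|\nabla z|^2,
\end{equation}
whereas
\[
k\underline u^{m_1}\overline v^{m_2}
\le\theta k\Phi_k^{m_1}\Psi_k^{m_2}+Ck\eta_k^{m_2}\Phi_k^{m_1}.
\]
The last term is $o(1)\Phi_k^{m_1}$, because $\mu<m_2$. The preceding term is at
most $d_1\Phi_k''|\nabla z|^2$ where $z\le\rho$, by (c), and is
$o(1)\Phi_k^{m_1}$ where $z>\rho$, by (d). Finally, convexity gives
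$\Phi_k(s)\le(s+\rho_k)\Phi_k'(s)$, so $\Phi_k^{m_1}\le C\Phi_k'$. Hence
$k\underline u^{m_1}\overline v^{m_2}$ is at most the right-hand side of
\eqref{eq:local-u} for large $k$.

Lemma~\ref{lem:comparison} now gives $u_k\ge\Phi_k(z)$ on $\overline G$, and we
conclude by (b).
\end{proof}

The first consequence is that the initial values are not lost.

\begin{lemma}\label{lem:initial}
We have $Z_*(\cdot,0)\ge Z_0$ on $\Ob$.
\end{lemma}

\begin{proof}
If $u_0(x_0)=0$, the inequality at $x_0$ follows from $v^*\le H_2$. Suppose that
$u_0(x_0)>0$. Fix $0<A<d_1u_0(x_0)$ and $L>1$ with $A(L^2-1)>\sigma d_2M$.
For small $r>0$, put $\xi=x_0$ if $x_0\in\Omega$, and
$\xi=x_0-r^{3/2}\nu(x_0)$ if $x_0\in\partial\Omega$. Let
\[
B=B_{Lr}(\xi),\qquad
z=A\Bigl(1-\frac{|x-\xi|^2+(2Nd_{\max}+1)t}{r^2}\Bigr).
\]
For small $r$ we have $Z_0>A$ on $\Ob\cap B$, and $\overline B\subset\Omega$ if
$x_0\in\Omega$. If $x_0\in\partial\Omega$, then
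\[
(x-\xi)\cdot\nu(x)\ge\tfrac12r^{3/2}-Cr^2>0\qquad(x\in\partial\Omega\cap\overline B).
\]
Thus condition (1) of Lemma~\ref{lem:local} holds. Condition (3) holds with
$t_1=0$, since $z<-\sigma d_2M$ on $\partial B$. On $\{z\ge0\}$ we have
$|\nabla z|\le2A/r$, and on $\{z=0\}$ we have $|\nabla z|\to2A/r$ as $t\to0$.
So (2) holds for a suitable $g$ if $t_2$ is small. We obtain
$d_1u_*(x_0,0)\ge A(1-r)$. Let $r\to0$ and $A\to d_1u_0(x_0)$, and use
\eqref{eq:parts}.
\end{proof}

The second consequence is a viscosity inequality for $Z_*$.

\begin{lemma}\label{lem:touch}
Let $X_0=(x_0,t_0)\in\Ob\times(0,\infty)$, and let $\varphi$ be smooth near
$X_0$, with $\partial_\nu\varphi(X_0)<0$ if $x_0\in\partial\Omega$. Suppose
that, at $X_0$,
\begin{equation}\label{eq:test}
\partial_t\varphi<d_1\Delta\varphi\ \text{ if }Z_*(X_0)\ge0,\qquad
\partial_t\varphi<d_2\Delta\varphi\ \text{ if }Z_*(X_0)\le0 .
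\end{equation}
Then $Z_*-\varphi$ does not have a local minimum at $X_0$.
\end{lemma}

\begin{proof}
Suppose that it does. After adding a constant to $\varphi$ and subtracting
$|X-X_0|^4$, we may assume that the minimum is strict and equal to zero.

\emph{Case 1: $Z_*(X_0)\ne0$.}
If $Z_*(X_0)>0$, then $Z_*=d_1u_*$ near $X_0$. Along a sequence $k\to\infty$,
the functions $d_1u_k-\varphi$ have local minima at points $X_k\to X_0$.
For large $k$ these points are interior, since
$\partial_\nu(d_1u_k-\varphi)>0$ at boundary points near $X_0$. Hence
\[
(\partial_t\varphi-d_1\Delta\varphi)(X_k)\ge-d_1ku_k^{m_1}v_k^{m_2}(X_k)\longrightarrow0
\]
by Lemma~\ref{lem:decay}, contradicting \eqref{eq:test}. If $Z_*(X_0)<0$, then
$\varphi<0$ near $X_0$, and by \eqref{eq:parts} the function
$-\sigma d_2v^*-\varphi$ has a strict local minimum at $X_0$. The same argument,
with $\partial_tv_k\le d_2\Delta v_k$, again contradicts \eqref{eq:test}.

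\emph{Case 2: $Z_*(X_0)=0$ and $\nabla\varphi(X_0)\ne0$.}
Both inequalities in \eqref{eq:test} hold. Let $G$ be a small cylinder centered
at $X_0$, and let $g=|\nabla\varphi(X_0)|/\sqrt\theta$. Since $Z_*-\varphi$ has a
positive minimum on $\partial_pG$, Lemma~\ref{lem:local} applies to
$z=\varphi+\eps$ for small $\eps>0$. It gives $u_*(X_0)>0$, which contradicts
\eqref{eq:parts}.

\emph{Case 3: $Z_*(X_0)=0$ and $\nabla\varphi(X_0)=0$.}
Now $x_0\in\Omega$. Let $\mathcal N$ be a closed interior cylinder centered at
$X_0$ on which both inequalities in \eqref{eq:test} hold and $X_0$ is the only
minimum point of $Z_*-\varphi$. As in \cite{BG}, we minimize
\[
Z_*(x,t)-\varphi(y,t)+K|x-y|^4,\qquad(x,t),(y,t)\in\mathcal N .
\]
The minimum points tend to $(x_0,x_0,t_0)$ as $K\to\infty$. Fix $K$ so large
that there is an interior minimum point $(\bar x,\bar y,\bar t)$. Cases 1 and 2,
applied at $(\bar x,\bar t)$ to $\varphi(x-\bar x+\bar y,t)$, show that
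$Z_*(\bar x,\bar t)=0$ and $\nabla\varphi(\bar y,\bar t)=0$. The first-order
condition in $y$ then gives $\bar x=\bar y$, and the second-order condition
gives $D^2\varphi(\bar x,\bar t)\le0$. Therefore
$\partial_t\varphi(\bar x,\bar t)=-2c_0$ for some $c_0>0$. Taking $y=\bar x$, we
find
\[
Z_*(x,t)\ge\varphi(\bar x,t)-\varphi(\bar x,\bar t)-K|x-\bar x|^4\qquad\text{in }\mathcal N .
\]
For small $h>0$ and $x$ near $\bar x$, it follows that
\begin{equation}\label{eq:collapse}
\begin{aligned}
Z_*(x,\bar t-h)&\ge c_0h-K|x-\bar x|^4,\\
Z_*(x,t)&\ge-3c_0h-K|x-\bar x|^4\qquad(|t-\bar t|\le h).
\end{aligned}
\end{equation}

On $G=B_r(\bar x)\times(\bar t-h,\bar t+h]$, consider
\[
z=\frac{c_0h}2-\eps|x-\bar x|^2-\Lambda(t-\bar t+h),\qquad
\Lambda=(2Nd_{\max}+1)\eps .
\]
Choose $\eps$, then $r$, and then $h$ so small that
$\overline G\subset\mathcal N$, \eqref{eq:collapse} holds, and
\[
c_0<\theta^2(c_0-4\Lambda),\qquad Kr^2\le\frac\eps2,\qquad 8c_0h<\eps r^2 .
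\]
Condition (1) of Lemma~\ref{lem:local} holds by the choice of $\Lambda$, and (3)
follows from \eqref{eq:collapse}. Moreover,
\[
|\nabla z|^2\le2\eps hc_0\ \text{ where }z\ge0,\qquad
|\nabla z|^2\ge2\eps h(c_0-4\Lambda)\ \text{ where }z=0,
\]
so (2) holds for some $g$. We obtain
$d_1u_*(\bar x,\bar t)\ge h(c_0/2-\Lambda)>0$, contradicting
$Z_*(\bar x,\bar t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in cases {\rm(i)} and {\rm(ii)}]
For $\sigma\ge0$, let $Z^\sigma$ be the potential of the solution of
\eqref{eq:twophase} with $w_0=u_0-\sigma v_0$. We claim that, under
\eqref{eq:sigma},
\begin{equation}\label{eq:onesided}
d_1u_*-\sigma d_2v^*\ge Z^\sigma\qquad\text{on }\Ob\times[0,\infty).
\end{equation}
By Lemma~\ref{lem:twophase}, it suffices to prove $Z_*\ge z$ on $\Ob\times[0,T)$
for every $T$ and every smooth $z$ satisfying \eqref{eq:strict}. Choose $L>0$
with $L\delta>\partial_tz-d_i\Delta z$ on $\overline{\Omega_T}$ for $i=1,2$.
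If $Z_*<z$ somewhere, then for small $\eta>0$ the function
\[
e^{-Lt}(Z_*-z)+\frac\eta{T-t}
\]
attains a negative minimum $-m_0$ at a point $X_0$. By Lemma~\ref{lem:initial},
$0<t_0<T$. Put
\[
\varphi=z-e^{Lt}\Bigl(m_0+\frac\eta{T-t}\Bigr),\qquad
\vartheta=z(X_0)-Z_*(X_0)>0 .
\]
Then $Z_*-\varphi$ has a minimum at $X_0$, $\partial_\nu\varphi<0$, and at $X_0$,
\[
\partial_t\varphi-d_i\Delta\varphi\le\partial_tz-d_i\Delta z-L\vartheta\qquad(i=1,2).
\]
If $\vartheta\ge\delta$, the right-hand side is negative for both $i$.
If $\vartheta<\delta$, then $Z_*(X_0)\ge0$ implies $z(X_0)>0$, and
$Z_*(X_0)\le0$ implies $z(X_0)<\delta$, so we can use \eqref{eq:strict}.
In either case \eqref{eq:test} holds, contrary to Lemma~\ref{lem:touch}.
This proves \eqref{eq:onesided}.

In case (ii), let $\sigma\downarrow0$. By Lemma~\ref{lem:twophase},
$Z^\sigma\to Z^0=d_1H_1$, and so $u_*\ge H_1\ge u^*$. Thus $u_k\to H_1$
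uniformly on $\Ob\times[0,T]$. Since $H_1>0$ for $t>0$, Lemma~\ref{lem:decay}
gives $v_k\to0$ uniformly on $\Ob\times[\tau,T]$.

In case (i), let $\sigma\downarrow\kappa$. Since $u_*v^*=0$, we obtain
\[
u_*\ge w_+,\qquad \kappa v^*\le w_-,
\]
where $w$ is the solution with $w_0=u_0-\kappa v_0$. Now exchange the
components. The pair $(V(-s),U(-s))$ is a profile of the exchanged system, and
\eqref{eq:kappa} assigns to it the constant $1/\kappa$. The corresponding
two-phase solution is $-w/\kappa$. What we have just proved therefore gives
$\kappa v_*\ge w_-$ and $u^*\le w_+$. Hence $u_k\to w_+$ and
$v_k\to w_-/\kappa$ uniformly on $\Ob\times[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
Existence is Lemma~\ref{lem:profile}, and the preceding proof applies with the
constant \eqref{eq:kappa} of any profile. Suppose that two profiles give
constants $\kappa\ne\kappa'$. Taking $\phi=1$ in \eqref{eq:weak}, we see that the
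integrals of $u-\kappa v$ and $u-\kappa'v$ over $\Omega$ are constant in time.
So are those of $u$ and $v$. By \eqref{eq:basic}, this forces $u=H_1$ and
$v=H_2$, which contradicts $uv=0$.

If $(m_1,m_2)=(m_4,m_3)$, then $(V(-s),U(-s))$ is another profile of the same
system, whence $\ell_1/\ell_2=1$. If $P=1$, then $U'-V'$ is constant, and again
$\ell_1=\ell_2$. If $P=2$, then
\[
\frac{m_3}2U'^2+\frac{m_2}2V'^2-U^{m_3}V^{m_2}
\]
is constant. The last term thus has limits at $\pm\infty$. These vanish, because
it equals both $VV''$ and $UU''$, and $U''$, $V''$ are integrable. Hence
$m_3\ell_1^2=m_2\ell_2^2$.
\end{proof}

\section{Persistence and extinction for $\max\{P,Q\}\le0$}\label{sec:critical}

In this section we write $p=m_3$ and $q=m_2$, so that $J=d_1q^2-d_2p^2$.
If $Q=0$, then $m_4=q+1$, and the pair
\[
(u_k,W_k)=(u_k,k^{1/q}v_k)
\]
solves \eqref{eq:limitsystem} with initial data $(u_0,k^{1/q}v_0)$. The
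parameter $k$ now appears only in the data. In this situation, lower and upper
pairs refer to \eqref{eq:limitsystem}, that is, to reaction rate one. By
Lemma~\ref{lem:comparison}, $u_k$ is nonincreasing and $W_k$ is nondecreasing in
$k$. The question is whether $u_k$ keeps a positive lower bound while the
initial values of $W_k$ tend to infinity.

\begin{lemma}\label{lem:survival}
Assume that case {\rm(iii)} holds. Let $0\le t_1<t_2$, and let $\phi$ be smooth
on $\Ob\times[t_1,t_2]$, with
\[
|\nabla\phi|=1\ \text{ where }\phi=0,\qquad
\partial_\nu\phi\le0\ \text{ where }\phi>0\text{ and }x\in\partial\Omega .
\]
Suppose that $1/u_k$ and $W_k$ are bounded on $\{\phi>0\}\cap\{t=t_1\}$,
uniformly in $k$. Then they are bounded on $\{\phi\ge\eps\}$, uniformly in $k$,
for every $\eps>0$.
\end{lemma}

\begin{proof}
For $\gamma\ge2$ and $\delta,K,\Lambda>0$, define on $\{\phi>0\}$
\[
\underline u=\delta e^{-\Lambda(t-t_1)}\phi^\gamma,\qquad
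\overline W=\bigl(K\underline u^{-p}\phi^{-2}\bigr)^{1/q}.
\]
Thus $\overline W$ is a constant multiple of $e^{p\Lambda t/q}\phi^{-\beta}$,
where $\beta=(p\gamma+2)/q$. We have
$\underline u^{m_1-1}\overline W^q=K\underline u^{-P}\phi^{-2}$ and
$\underline u^p\overline W^q=K\phi^{-2}$. After division by $\underline u$ and
$\overline W$, the inequalities \eqref{eq:lowerpair} read
\begin{equation}\label{eq:survival}
\begin{aligned}
\Lambda+\frac{d_1\gamma(\gamma-1)|\nabla\phi|^2-K\underline u^{-P}}{\phi^2}
+\frac{\gamma(d_1\Delta\phi-\partial_t\phi)}\phi&\ge0,\\
\frac{p\Lambda}q+\frac{K-d_2\beta(\beta+1)|\nabla\phi|^2}{\phi^2}
+\frac{\beta(d_2\Delta\phi-\partial_t\phi)}\phi&\ge0 .
\end{aligned}
\end{equation}
We choose the constants so that
\begin{equation}\label{eq:gap}
d_2\beta(\beta+1)<K,\qquad
K\bigl(\delta\|\phi\|_\infty^\gamma\bigr)^{-P}<d_1\gamma(\gamma-1).
\end{equation}
If $P<0$, take $\gamma=2$, then $K$ large, and then $\delta$ small. If $P=0$,
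then
\[
\frac{d_2\beta(\beta+1)}{d_1\gamma(\gamma-1)}\longrightarrow\frac{d_2p^2}{d_1q^2}<1
\qquad(\gamma\to\infty),
\]
so suitable $\gamma$ and $K$ exist. In both cases, decreasing $\delta$ ensures
that $\underline u\le u_k$ and $W_k\le\overline W$ at $t=t_1$ for all $k$.

By \eqref{eq:gap}, the terms with $\phi^{-2}$ in \eqref{eq:survival} are positive
and dominate those with $\phi^{-1}$ where $\phi$ is small, uniformly in
$\Lambda$. On the rest of $\{\phi>0\}$, \eqref{eq:survival} holds if $\Lambda$ is
large. The signs of the normal derivatives follow from $\partial_\nu\phi\le0$.
Finally, $\underline u\to0$ and $\overline W\to\infty$ as $\phi\to0$.
Lemma~\ref{lem:comparison} in $G=\{\phi>0\}\cap\{t>t_1\}$ gives
$u_k\ge\underline u$ and $W_k\le\overline W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case {\rm(iii)} and of
Theorem~\ref{thm:persist}]
Let $0<2\tau<T$ and $x_1\in\Omega$. Choose a smooth path $\xi:[0,T]\to\Omega$
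with $u_0(\xi(0))>0$ and $\xi=x_1$ on $[\tau,T]$. For small $r$, the closed balls
of radius $r$ about $\xi(t)$ lie in $\Omega$, and $u_0\ge c$ and $v_0=0$ on the
initial one. We apply Lemma~\ref{lem:survival} to
\begin{equation}\label{eq:ball}
\phi=\frac{r^2-|x-\xi(t)|^2}{2r}.
\end{equation}
By a covering argument, $1/u_k$ and $W_k$ are uniformly bounded on
$\mathcal K\times[\tau,T]$ for every compact $\mathcal K\subset\Omega$.

To reach the boundary, let $\zeta\in C^\infty(\Ob)$ be positive in $\Omega$ and
equal to $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$. Take
$\delta_0>0$ such that $|\nabla\zeta|=1$ on $\{\zeta\le\delta_0\}$. Let
$h\le\delta_0$ be a smooth function on $[\tau,T]$ with $h(\tau)=\delta_0$ and
$h=-1$ on $[2\tau,T]$. Lemma~\ref{lem:survival} with $\phi=\zeta(x)-h(t)$ and
$t_1=\tau$ bounds $1/u_k$ and $W_k$ on $\Ob\times[2\tau,T]$.

By monotonicity in $k$ and parabolic regularity, $(u_k,W_k)$ converges in
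$C^{2,1}$ on compact subsets of $\Ob\times(0,\infty)$ to a solution $(u,W)$ of
\eqref{eq:limitsystem}, with $u>0$ and $W\ge W_1>0$. In particular,
$v_k=k^{-1/q}W_k\to0$. The reaction term $u^{m_1}W^{q}$ is positive, so $u<H_1$
by the maximum principle.

We turn to the initial values. If $u_0(x_0)=0$, then $u\to0$ at $(x_0,0)$
because $u\le H_1$. If $v_0(x_0)>0$, then $W\to\infty$ there because $W\ge W_k$
for every $k$. Let $u_0(x_0)>0$. We use \eqref{eq:ball} with $r$ small and a
constant center, namely $\xi=x_0$ if $x_0\in\Omega$ and
$\xi=x_0-\frac r2\nu(x_0)$ if $x_0\in\partial\Omega$. In the latter case,
$(x-\xi)\cdot\nu(x)\ge r/4-Cr^2>0$ on $\partial\Omega\cap B_r(\xi)$.
Lemma~\ref{lem:survival} shows that $W_k$ is uniformly bounded near $(x_0,0)$.
There $u_k$ and $W_k$ solve heat equations with uniformly bounded right-hand
sides and with the continuous initial values $u_0$ and $0$. They are therefore
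equicontinuous at $(x_0,0)$, so that $u\to u_0(x_0)$ and $W\to0$. Thus $u$ is
continuous on $\Ob\times[0,\infty)$, and Dini's theorem gives uniform
convergence of $u_k$ on $\Ob\times[0,T]$.

Finally, let $(\tilde u,\tilde W)$ satisfy
\eqref{eq:limitsystem}--\eqref{eq:traces}, and extend $\tilde W$ to $t=0$ by its
lower limit. This is a lower pair in $\Ob\times(0,T]$, and
$\tilde W(\cdot,0)\ge k^{1/q}v_0$ for every $k$. Lemma~\ref{lem:comparison}
gives $\tilde u\le u_k$ and $W_k\le\tilde W$, and we let $k\to\infty$.
\end{proof}

It remains to prove extinction. At the threshold $J=0$, the leading gradient
terms of the two equations cancel. The barrier below is therefore built from
the exact value of the gradient of its phase $\psi$.

\begin{lemma}\label{lem:extinction}
Suppose that $Q<0$, or that $P=Q=0$ and $J\le0$. Then $u_k\to0$ uniformly on
$\Ob\times[\tau,\infty)$ for every $\tau>0$.
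\end{lemma}

\begin{proof}
Since $u_k$ is a subsolution of the heat equation,
\[
\sup_{t\ge2\tau}\|u_k(t)\|_\infty\le C_\tau\|u_k(\tau)\|_{L^1}.
\]
By dominated convergence, it is enough to show that $u_k(x_1,\tau)\to0$ for all
$x_1\in\Omega$ and $\tau>0$.

\emph{The case $Q<0$.}
Here $m_4-1>m_2$. The function $v_k$ is a supersolution of
$\partial_tv=d_2\Delta v-kM^{m_3}v^{m_4}$, and $k^{-1/(m_4-1)}e^{-Ct}H_2$ is a
subsolution if $C=M^{m_3+m_4-1}$. By scalar comparison, for $k\ge1$,
\[
kv_k^{m_2}\ge\lambda_k:=ck^{1-m_2/(m_4-1)}\qquad\text{on }\Ob\times[\tau/2,\tau].
\]
Hence $u_k(\cdot,\tau)\le y_k(\tau)$, where $y_k'=-\lambda_ky_k^{m_1}$ and
$y_k(\tau/2)=M$. Since $\lambda_k\to\infty$, we have $y_k(\tau)\to0$.

\emph{The case $P=Q=0$, $J\le0$.}
Here $m_1=p+1$ and $m_4=q+1$. Choose a smooth path $\xi:[0,\tau]\to\Omega$ with
$v_0(\xi(0))>0$ and $\xi(\tau)=x_1$. Fix $r$ so small that the closed balls of
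radius $r$ about $\xi(t)$ lie in $\Omega$, and $v_0\ge c$ on the initial one.
Put
\[
y=x-\xi(t),\qquad\phi=r^2-|y|^2,\qquad\gamma=q+2 .
\]
For $A,\Lambda>0$, define on $\{\phi>0\}$
\[
\psi=Ae^{-\Lambda t}\phi^\gamma,\qquad R=\psi+d_1q^2|\nabla\psi|^2,\qquad
\overline u=Me^{-q\psi},\qquad\underline W=(R\,\overline u^{-p})^{1/q}.
\]
We claim that $(\overline u,\underline W)$ is an upper pair for some $\Lambda$
independent of $A$. Since $\overline u^p\underline W^q=R$, this means that the
following two expressions, in which $\rho=\log R$, are nonnegative:
\begin{align*}
I_1&:=\frac{\partial_t\overline u-d_1\Delta\overline u}{\overline u}+R
=q(d_1\Delta\psi-\partial_t\psi)+\psi,\\
I_2&:=\frac{d_2\Delta\underline W-\partial_t\underline W}{\underline W}-R\\
&\phantom{:}=-J|\nabla\psi|^2+p(d_2\Delta\psi-\partial_t\psi)-\psi
+\frac{2pd_2}q\nabla\psi\cdot\nabla\rho\\
&\qquad+\frac1q\Bigl(d_2\Delta\rho+\frac{d_2}q|\nabla\rho|^2-\partial_t\rho\Bigr).
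\end{align*}
By continuity we may assume $y\ne0$. Below, $c$ and $C$ are independent of $A$
and $\Lambda$.

With $\omega=|y|/\phi$, we have $1/\phi=(1+|y|\omega)/r^2\le C(1+\omega)$ and
\[
\nabla\log\phi=-\frac{2y}\phi,\qquad
\Delta\log\phi=-\frac{2N}\phi-4\omega^2,\qquad
|\partial_t\log\phi|\le C\omega .
\]
Therefore, for $i=1,2$,
\begin{equation}\label{eq:psi}
d_i\Delta\psi-\partial_t\psi
\ge\psi\bigl(\Lambda+4d_i\gamma(\gamma-1)\omega^2-C(1+\omega)\bigr).
\end{equation}
Write $R=\psi(1+S)$ and set
\[
S=4d_1q^2\gamma^2\psi\omega^2,\qquad\vartheta=\frac S{1+S},\qquad
\Gamma=\gamma+\vartheta(\gamma-2)\in[\gamma,2\gamma].
\]
Up to a constant, $\log S=-\Lambda t+(\gamma-2)\log\phi+\log|y|^2$. Since
$\log(1+S)$ is a convex function of $\log S$ with derivative $\vartheta$, we get
\begin{align*}
\nabla\rho&=-\frac{2\Gamma y}\phi+\frac{2\vartheta y}{|y|^2},\qquad
\Delta\rho\ge\Gamma\Delta\log\phi+\frac{2(N-2)\vartheta}{|y|^2},\\
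\partial_t\rho&=-(1+\vartheta)\Lambda+\Gamma\partial_t\log\phi
-\frac{2\vartheta\,y\cdot\xi'}{|y|^2}.
\end{align*}
Using $\vartheta\le1$ for $|y|\ge r/2$ and $\vartheta\le S$ for $|y|<r/2$, we find
\[
\frac\vartheta{|y|}+\frac\vartheta{|y|^2}\le C(1+\psi).
\]
Moreover,
\begin{equation}\label{eq:cross}
\nabla\psi\cdot\nabla\rho=4\gamma\psi\Bigl(\Gamma\omega^2-\frac\vartheta\phi\Bigr)
\ge-C\psi(1+\omega),
\end{equation}
and $|\nabla\rho|^2\ge4\Gamma^2\omega^2-8\Gamma\vartheta/\phi$. It follows that
\begin{equation}\label{eq:rho}
d_2\Delta\rho+\frac{d_2}q|\nabla\rho|^2-\partial_t\rho
\ge\Lambda+4d_2\Gamma\Bigl(\frac\Gamma q-1\Bigr)\omega^2-C(1+\omega+\psi).
\end{equation}
Since $\Gamma\ge q+2$ and $J\le0$, \eqref{eq:psi}--\eqref{eq:rho} yield
\[
I_1\ge\psi\bigl(c\Lambda+c\omega^2-C(1+\omega)\bigr),\qquad
I_2\ge(1+\psi)\bigl(c\Lambda+c\omega^2-C(1+\omega)\bigr).
\]
A large $\Lambda$ makes both nonnegative for all $A$, as claimed.

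As $\phi\to0$, we have $\overline u\to M\ge u_k$ and $\underline W\to0$.
On the initial ball, $u_0=0\le\overline u$, and
$\underline W\le k^{1/q}v_0$ once $k$ is large, depending on $A$.
Lemma~\ref{lem:comparison} gives $u_k\le\overline u$ for such $k$. In particular,
\[
\limsup_{k\to\infty}u_k(x_1,\tau)\le M\exp\bigl(-qAe^{-\Lambda\tau}r^{2\gamma}\bigr).
\]
Letting $A\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case {\rm(iv)}]
Lemma~\ref{lem:extinction} applies both to \eqref{eq:Pk} and to the system with
the components exchanged. Hence $u_k\to0$ and $v_k\to0$.

To see that no case is missing, exchange the components if necessary so that
$Q\ge P$, and so that $J\ge0$ when $P=Q$. Then $Q>0$ gives (i) or (ii), $Q<0$
gives (iv), and $Q=0$ gives (iii) unless $P=J=0$, which belongs to (iv).
\end{proof}

\end{document}
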